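\documentclass[10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts,bm,amsthm}
\usepackage[noadjust]{cite}
\allowdisplaybreaks

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\prob}[1]{\Pr\left[#1\right]}
\newcommand{\sON}{\mathsf{ON}}
\newcommand{\sOFF}{\mathsf{OFF}}
\newcommand{\RR}{\mathsf{RR}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\poff}{\pi_{\sOFF}}
\newcommand{\boy}{\overline{\bm{y}}}
\newcommand{\oy}{\overline{y}}
\newcommand{\bU}{\bm{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Round Robin Is Optimal over Partially Observable Channels with Arbitrarily Long Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a wireless uplink in which one of $N$ users transmits in each slot and the scheduler learns about the $\sON$/$\sOFF$ channels only from acknowledgments. The optimal scheduler is known when the channels are independent copies of a positively correlated two-state Markov chain. We remove both the Markov property and the independence. Let the $\sON$ periods be produced by an arbitrary family of time windows, each granted independently to an exchangeable random set of users. We prove that round robin, which keeps a user until its first failure, stochastically minimizes the entire process of cumulative failures. This holds even against schedulers that are told the family in advance. The model includes Gilbert's burst-noise channel, channels with many time scales, channels with heavy-tailed $\sON$ periods, and dependent users. The theorem identifies the sum capacity and solves network utility maximization over the full capacity region for every symmetric concave utility. For independent channels, the sum capacity tends to one packet per slot if and only if the channels are long-range dependent. When their autocovariance decays as $k^{-\gamma}$ with $0<\gamma<1$, the gap is of order $N^{1-1/\gamma}$.
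\end{abstract}

\section{Introduction} \label{sec:intro}

This paper asks how to schedule wireless users whose channels have memory and cannot be measured. There are $N$ users with unlimited data. In slot $t\in\{1,2,\ldots\}$ the channel of user $n$ has a state $s_n(t)\in\{\sON,\sOFF\}$ that the scheduler does not see. The scheduler lets at most one user transmit. If that user's channel is $\sON$, a packet is delivered and an ACK is returned; otherwise a NACK is returned. Nothing is learned from the users that stay silent. Write $y_n(t)\in\{0,1\}$ for the number of packets that user $n$ delivers in slot $t$, and
$\oy_n\triangleq\lim_{T\to\infty}\frac1T\sum_{t=1}^{T}\expect{y_n(t)}$
for its throughput. The \emph{capacity region} $\Lambda$ is the closure of the set of vectors $\boy=(\oy_n)_{n=1}^N$ that policies can attain. Li and Neely~\cite{LN} posed the problem
\begin{align}
\text{maximize:}\quad & g(\boy) \label{eq:obj}\\
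\text{subject to:}\quad & \boy\in\Lambda \label{eq:con}
\end{align}
for a concave, continuous, nonnegative and nondecreasing utility $g$. Since $\Lambda$ was unknown, they optimized over an inner region generated by round robin policies~\cite{LN,LN2}.

Their choice of round robin rests on a theorem of Ahmad, Liu, Javidi, Zhao and Krishnamachari~\cite{ALJ}, which extended the two-user result of~\cite{ZKL}. For independent, identical and positively correlated two-state Markov channels, round robin maximizes the sum throughput. The policy uses no channel statistics, so one would like to apply it without trusting the Markov model. That model has a single time scale, geometric burst lengths, and no dependence between users. Richer models of burst errors go back to Gilbert~\cite{Gil} and Fritchman~\cite{Fri}, and self-similar traffic calls for many time scales at once~\cite{XLZ}. The question is whether a scheduler that understands such a channel can do better than round robin.

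The question is difficult because the usual dynamic program breaks down. In the two-state Markov model, either outcome of a transmission reveals the channel state, and the knowledge about a channel is a single number. In a general model an ACK does not reveal the state. The knowledge about a channel is then a probability distribution, possibly of infinite dimension, and the distributions of two users need not be comparable. A scheduler could, for example, alternate between promising users to find out which of them is in a long burst.

We approach the problem by describing channels through their \emph{windows}. A window is an interval of slots during which some set of users is $\sON$. After each ACK, we reveal to the competing scheduler the earliest-ending window that explains it. Once that window expires, the ACK says nothing further about the future. The scheduler's useful knowledge thus reduces to one expiry time and the times of the users' last NACKs, and these times are totally ordered.

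The main contribution is Theorem~\ref{thm:main}. Suppose the windows receive their sets of users independently, and each set has a law that is symmetric in the users. Then round robin stochastically minimizes the process of cumulative failures, for every $N$ and every horizon. The positions and lengths of the windows are arbitrary and may be known to the competitor. Hence one policy, with no parameters, is exactly optimal on every instance. We draw three consequences.
\begin{enumerate}
\item Round robin is optimal for independent copies of any stationary channel that regenerates at its $\sOFF$ slots and has a log-convex autocovariance (Lemma~\ref{lem:rep}).
\item For stationary channels, round robin solves~\eqref{eq:obj}-\eqref{eq:con} over the full region $\Lambda$ whenever $g$ is symmetric (Theorem~\ref{thm:num}). This covers max-min fairness and every sum of identical concave utilities.
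\item For the channels in item 1), we find the limit of the sum capacity as $N\to\infty$, and its rate of convergence under power-law memory (Theorem~\ref{thm:scale}).
\end{enumerate}
We do not determine all of $\Lambda$. For asymmetric utilities we obtain bounds only (Theorem~\ref{thm:region}), and we do not treat users with different statistics.

These scheduling problems are restless bandits~\cite{Whi}. For heterogeneous Markov channels there are constant-factor approximations~\cite{GMS}. The exact results known to us keep the information states totally ordered. They assume multi-state Markov channels whose state is revealed when used, with conditions on the transition matrix~\cite{OT}; or processes that are reset by both outcomes~\cite{LWZ11}; or two-state channels with sufficiently rare false alarms~\cite{LZK,WCLA,LWZ}. The false-alarm model, studied recently in~\cite{Nin}, has unreliable NACKs and is not covered here. The closest work in scope is that of Xiao, Liu and Zhao~\cite{XLZ} on hierarchical models of self-similar traffic. They show, under conditions, that the myopic policy is a round robin, and find its performance comparable to the optimum.

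Two ingredients of our proof have precedents. The sample-path comparison of round robins started at different users appears in~\cite{ALJ}. The representation of a log-convex renewal sequence by random intervals is classical~\cite{Ken,FFS}. For independent two-state Markov channels in steady state, the throughput optimality in Theorem~\ref{thm:main} is the result of~\cite{ALJ}.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:examples} shows which channels it contains. Section~\ref{sec:opt} proves that round robin is optimal. Section~\ref{sec:num} applies this to utility maximization, and Section~\ref{sec:perf} analyzes the capacity of large networks.

\section{Detailed Network Model} \label{sec:model}

A \emph{window} is a finite nonempty interval $I$ of integers. Each window has a random set of users $U_I\subseteq\{1,\ldots,N\}$, which may be empty. The channel states are given by
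\begin{equation} \label{eq:window}
s_n(t)=\sON \iff n\in U_I \text{ for some } I\ni t .
\end{equation}
We call this a \emph{window model} if there is a random element $\Theta$, the \emph{environment}, such that the following hold conditionally on $\Theta$:
\begin{enumerate}
\item the sets $U_I$ are independent;
\item each $U_I$ is exchangeable, meaning that its law is unchanged by any permutation of the users.
\end{enumerate}
There is no condition on $\Theta$, and none on how the law of $U_I$ varies with $I$. In particular, the channels need not be stationary or independent of each other.

For example, let an adversary choose any list of intervals, and give each interval independently to a uniformly random user. This is a window model in which $\Theta$ is the list. An interval that occurs more than once receives the union of its users. We will use the underlying fact again: a union of independent exchangeable sets is exchangeable.

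A \emph{policy} $\sA$ decides in each slot which user transmits, if any. It may use the past ACKs and NACKs, private randomness, the environment $\Theta$, and all conditional laws given $\Theta$. A slot in which no packet is delivered is a \emph{failure}. Let $F^{\sA}_t$ be the number of failures in slots $1,\ldots,t$. In Section~\ref{sec:num}, a policy may also discard a delivered packet in order to lower a user's throughput.

\section{Channels Made of Windows} \label{sec:examples}

\subsection{Renewal channels}

Let $u_0=1,u_1,u_2,\ldots$ be a positive sequence with a limit $\poff\in(0,1)$. A \emph{renewal channel} with this sequence is a process that satisfies, for all $t_1<\cdots<t_m$,
\begin{equation} \label{eq:renewal}
\prob{s(t_1)=\cdots=s(t_m)=\sOFF}=\poff\prod_{i=2}^{m}u_{t_i-t_{i-1}} .
\end{equation}
By inclusion and exclusion, these probabilities determine the law of the process. The channel is stationary and starts afresh after each $\sOFF$ slot. The number $u_k$ is the probability that it is $\sOFF$ $k$ slots after an $\sOFF$ slot. We call the channel \emph{log-convex} if
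\begin{equation} \label{eq:logconvex}
u_k^2\le u_{k-1}u_{k+1},\qquad k\ge1 .
\end{equation}
Its autocovariance at lag $k$ is $\poff(u_k-\poff)$. Sums of log-convex sequences are log-convex, so a log-convex autocovariance implies~\eqref{eq:logconvex}.

The next lemma is a form of the classical representation in~\cite{Ken,FFS}. We include its short proof.

\begin{lem} \label{lem:rep}
For every sequence as above that satisfies~\eqref{eq:logconvex}, there is a window model whose $N$ channels are independent renewal channels with that sequence.
\end{lem}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rep}]
Let $\nu_k\triangleq\log(u_k/u_{k+1})$. By~\eqref{eq:logconvex}, $\nu_k$ is nonincreasing. Its sum is $\log(1/\poff)<\infty$, so it decreases to zero. Independently for every user $n$ and every window $I$ with $k+1$ slots, put $n$ in $U_I$ with probability $1-e^{-(\nu_k-\nu_{k+1})}$. This is a window model with independent channels.

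Fix a user. The probability that it belongs to no window that begins in slot $t-d$ and contains slot $t$ is
\begin{equation} \label{eq:nud}
\textstyle\exp\big(-\sum_{k\ge d}(\nu_k-\nu_{k+1})\big)=e^{-\nu_d}.
\end{equation}
Group the windows that meet $\{t_1,\ldots,t_m\}$ by the first $t_i$ they contain. The user avoids the group of $t_1$ with probability $\prod_{d\ge0}e^{-\nu_d}=\poff$. For $i\ge2$ it avoids the group of $t_i$ with probability
$\prod_{d<t_i-t_{i-1}}e^{-\nu_d}=u_{t_i-t_{i-1}}$.
Multiplying gives~\eqref{eq:renewal}.
\end{IEEEproof}

\subsection{Examples}

Each of the following is a log-convex renewal channel.

\emph{Two-state Markov channels.} Let $\sP_{01},\sP_{10}>0$ be the switching probabilities, with $x\triangleq\sP_{01}+\sP_{10}\le1$. Then $u_k=\poff+(1-\poff)(1-x)^k$. The case $x<1$ is the model of~\cite{LN}.

\emph{Many time scales.} Take finitely many independent channels of the previous kind, and declare a slot $\sOFF$ when all of them are $\sOFF$. The probabilities~\eqref{eq:renewal} multiply, and a product of log-convex sequences is log-convex. Hierarchical models of this kind are used in~\cite{XLZ}. With two layers, one of them memoryless, we obtain Gilbert's channel~\cite{Gil}: a packet always succeeds in the good state and sometimes succeeds in the bad state.

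\emph{Hidden multi-state fading.} Take a finite, irreducible, reversible Markov chain with nonnegative eigenvalues, in steady state, and let one state be $\sOFF$ and all others $\sON$. By the spectral theorem, $u_k$ is a nonnegative combination of geometric sequences, so it is log-convex.

\emph{Heavy-tailed $\sON$ periods.} Let the gaps between consecutive $\sOFF$ slots be independent, with probability mass function $(f_k)_{k\ge1}$ of finite mean. A theorem of de Bruijn and Erd\H{o}s~\cite{dBE} states that if the $f_k$ are positive and $f_k^2\le f_{k-1}f_{k+1}$ for all $k\ge2$, then~\eqref{eq:logconvex} holds. Suppose an $\sOFF$ period ends with probability $p$ per slot, and $\sON$ periods have a log-convex mass function $(h_k)_{k\ge1}$. Then $f_1=1-p$ and $f_{k+1}=ph_k$, so the only further requirement is $(1-p)h_2\ge ph_1^2$. Power laws are allowed for $h$. So are mixtures of geometric laws, which give Fritchman's model with one error state~\cite{Fri}.

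\section{Optimality of Round Robin} \label{sec:opt}

\subsection{The policy}

\noindent\underline{\bf Round Robin Policy $\RR$:}
\begin{enumerate}
\item Serve user $1$ in the first slot.
\item After an ACK, serve the same user again.
\item After a NACK, serve the next user in the cyclic order $1,2,\ldots,N,1,\ldots$
\end{enumerate}

\begin{thm} \label{thm:main}
In every window model, for every policy $\sA$, every horizon $T$, and every coordinatewise nondecreasing function $\Phi:\mathbb{R}^T\to\mathbb{R}$,
\begin{equation} \label{eq:main}
\expect{\Phi\big(F^{\RR}_1,\ldots,F^{\RR}_T\big)}\le\expect{\Phi\big(F^{\sA}_1,\ldots,F^{\sA}_T\big)} .
\end{equation}
The inequality also holds conditionally on $\Theta$.
\end{thm}

Thus $\RR$ maximizes the expected number of deliveries over every horizon. It maximizes every discounted throughput, by summation by parts. It also maximizes the probability of meeting any list of deadlines for the total amount delivered.

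Some structure is needed for such a statement. If every $\sON$ period lasts exactly two slots, for instance, then it is better to leave a user after two ACKs.

The proof uses two lemmas. The first concerns sample paths of round robin. The second describes what a competing policy can know.

\subsection{Two sample-path properties}

Fix the sets $\bU=(U_I)$ and start round robin in slot $b$. We record its position by a \emph{pointer} $p(\tau)\in\{1,2,\ldots\}$ that does not wrap around. The user served in slot $\tau$ is $p(\tau)$ modulo $N$, and
\begin{equation} \label{eq:pointer}
p(\tau+1)=p(\tau)+1[\text{this user is $\sOFF$ in slot $\tau$}] .
\end{equation}
Let $R_\tau(b,\bU)$ be the number of failures in slots $b,\ldots,\tau$ when $p(b)=1$. It equals $p(\tau+1)-1$. We use the convention $\min\emptyset=\infty$.

\begin{lem} \label{lem:path}
\textup{(a)} If two pointers obey~\eqref{eq:pointer} with the same channel states and $p(b)\le p'(b)$, then $p(\tau)\le p'(\tau)$ for all $\tau\ge b$.

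\textup{(b)} Let $\cB$ be a collection of windows that begin in slot $b$ or earlier. Suppose $U_I=U'_I$ for $I\notin\cB$, and $\min U_I\le\min U'_I$ for $I\in\cB$. Then $R_\tau(b,\bU)\le R_\tau(b,\bU')$ for all $\tau\ge b$.
\end{lem}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:path}]
A map on the integers that sends each $p$ to $p$ or $p+1$ is nondecreasing. This gives (a).

For (b), let $\psi_\tau$ be the update~\eqref{eq:pointer} computed from the windows outside $\cB$ alone. It is nondecreasing, and it is the same for $\bU$ and $\bU'$. Define
\[
m(\tau)\triangleq\min\{\min U_I: I\in\cB,\ \tau\in I\}.
\]
All windows of $\cB$ have begun by slot $b$, so $m(\tau)$ is nondecreasing for $\tau\ge b$. We claim that
\begin{equation} \label{eq:barrier}
p(\tau+1)=\min\{\psi_\tau(p(\tau)),\,m(\tau)\}.
\end{equation}
Assume $p(\tau)\le m(\tau)$, which holds for $\tau=b$. If $p(\tau)=m(\tau)$, the user served is $\sON$ and the pointer stays, as~\eqref{eq:barrier} says. If $p(\tau)<m(\tau)$, no window of $\cB$ covers the user served in slot $\tau$, so $p(\tau+1)=\psi_\tau(p(\tau))\le m(\tau)$. In both cases~\eqref{eq:barrier} holds and $p(\tau+1)\le m(\tau+1)$. This proves the claim by induction.

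The right side of~\eqref{eq:barrier} is nondecreasing in both $p(\tau)$ and $m(\tau)$. Passing from $\bU$ to $\bU'$ can only increase $m(\tau)$, and (b) follows.
\end{IEEEproof}

\subsection{Certificates}

We first make three reductions. We condition on $\Theta$ and on the private randomness of $\sA$, so that $\sA$ is deterministic and the sets are independent. We assume that $\sA$ never idles, since transmitting and ignoring the result cannot add a failure. Finally, we replace each window by its intersection with $\{1,\ldots,T\}$, and merge windows with equal intersections by taking the union of their sets. The sets remain independent and exchangeable.

There are now finitely many windows. Write them as $I_k=[a_k,e_k]$, with sets $U_k$, and number them so that
\[
e_1\le e_2\le e_3\le\cdots .
\]
If $\sA$ serves user $n$ in slot $\tau$ and receives an ACK, the \emph{certificate} of this ACK is the smallest $k$ with $\tau\in I_k$ and $n\in U_k$. Let $\cH_t$ be the record of all outcomes and certificates in slots $1,\ldots,t$. It determines the following quantities:
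\begin{itemize}
\item $\ell_n(t)$ is the last slot up to $t$ in which user $n$ returned a NACK, or $0$ if there is none;
\item $b_t$ is the smallest integer that exceeds $t$ and exceeds $e_k$ for every certificate $k$ in $\cH_t$.
\end{itemize}
In particular, $b_0=1$. We call window $k$ \emph{live} after slot $t$ if $e_k\ge b_t$. Only live windows affect the channels from slot $b_t$ onward.

\begin{lem} \label{lem:law}
Given $\cH_t$, the sets $U_k$ are independent. If window $k$ is live, then $U_k$ has its original law conditioned on containing no user $n$ with $\ell_n(t)\ge a_k$.
\end{lem}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:law}]
A value of $\cH_t$ fixes the users that $\sA$ serves in slots $1,\ldots,t$. That value occurs exactly when the following conditions hold. For each NACK of user $n$ in slot $\tau$, we have $n\notin U_k$ whenever $\tau\in I_k$. For each ACK of user $n$ in slot $\tau$ with certificate $k'$, we have $n\in U_{k'}$, and $n\notin U_k$ whenever $k<k'$ and $\tau\in I_k$. Each condition concerns a single set, so the sets remain independent.

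The conditions that come from an ACK concern windows with $e_k\le e_{k'}<b_t$, and these are not live. A live window ends after slot $t$, so it contains a slot $\tau\le t$ exactly when $a_k\le\tau$. The NACKs therefore exclude from $U_k$ precisely the users with $\ell_n(t)\ge a_k$.
\end{IEEEproof}

\subsection{Exchanging one decision at a time}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For $0\le t\le T$, let $X^t\in\mathbb{R}^T$ be the vector of cumulative failures of the following procedure.
\begin{enumerate}
\item Follow $\sA$ in slots $1,\ldots,t$.
\item Incur no failure in slots $t+1,\ldots,b_t-1$. (The user with the latest-ending certificate is $\sON$ in these slots.)
\item From slot $b_t$, run round robin with the users listed in increasing order of $\ell_n(t)$, breaking ties by index.
\end{enumerate}
Then $X^0$ is the failure process of $\RR$, and $X^T$ is that of $\sA$. It suffices to prove, for $1\le t\le T$, that
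\begin{equation} \label{eq:step}
\expect{\Phi(X^{t-1})\mid\cH_{t-1}}\le\expect{\Phi(X^{t})\mid\cH_{t-1}} .
\end{equation}

Fix a value of $\cH_{t-1}$ with positive probability. All probabilities below are conditional on it, and ``live'' means live after slot $t-1$. Put $b\triangleq b_{t-1}\ge t$ and $\ell_n\triangleq\ell_n(t-1)$. Rename the users so that the list in item 3) is $1,\ldots,N$; then $\ell_1\le\cdots\le\ell_N$. Let $j$ be the user that $\sA$ serves in slot $t$.

Let $\bU$ denote the sets of the live windows. We have $X^{t-1}=Z(\bU)$, where
\begin{equation} \label{eq:Z}
Z_\tau(\bU)\triangleq
\begin{cases}
F^{\sA}_{\min\{\tau,t-1\}}, & \tau<b,\\
F^{\sA}_{t-1}+R_\tau(b,\bU), & \tau\ge b,
\end{cases}
\end{equation}
and $F^{\sA}_0=0$.

\emph{Step 1: Windows that are not live.} Let $G$ be the event that $j\in U_k$ for some window $k$ that contains $t$ and is not live. On $G$, slot $t$ yields an ACK whose certificate ends before $b$. Hence $b_t=b$, the list of users is unchanged, and $X^t=X^{t-1}$.

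Off $G$, the outcome and certificate of slot $t$ are determined by $\bU$. So $X^t=Y(\bU)$ off $G$, for a function $Y$ described in Steps 3 and 4. By Lemma~\ref{lem:law}, $G$ is independent of $\bU$. Therefore~\eqref{eq:step} follows from
\begin{equation} \label{eq:goal}
\expect{\Phi(Z(\bU))}\le\expect{\Phi(Y(\bU))} .
\end{equation}

\emph{Step 2: Symmetry.} Divide the live windows by their starting slots:
\begin{align*}
\cB&\triangleq\{k\text{ live}: a_k\le\ell_j\},\\
\cA&\triangleq\{k\text{ live}: \ell_j<a_k\le t\},\\
\cC&\triangleq\{k\text{ live}: t<a_k\}.
\end{align*}
For $k\in\cB$, Lemma~\ref{lem:law} excludes all users $n\ge j$, so
\begin{equation} \label{eq:B}
U_k\subseteq\{1,\ldots,j-1\},\qquad k\in\cB .
\end{equation}
For $k\in\cA\cup\cC$, it excludes only users $n>j$. The law of $U_k$ is then invariant under permutations of $\{1,\ldots,j\}$.

Let $\sigma$ be the permutation with $\sigma(j)=1$, $\sigma(n)=n+1$ for $n<j$, and $\sigma(n)=n$ for $n>j$. Define
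\[
\widetilde U_k\triangleq
\begin{cases}
\sigma(U_k), & k\in\cA\cup\cC,\\
U_k, & k\in\cB .
\end{cases}
\]
By independence, $\widetilde\bU$ has the same law as $\bU$. Let $K_n(\bU)$ be the smallest $k\in\cA$ with $n\in U_k$, or $\infty$ if there is none. Then
\begin{equation} \label{eq:K}
K_1(\widetilde\bU)=K_j(\bU).
\end{equation}
In particular, $K_1(\bU)$ and $K_j(\bU)$ have the same law.

Off $G$, relation~\eqref{eq:B} shows that slot $t$ yields an ACK with certificate $K_j(\bU)$ if this index is finite, and a NACK otherwise. We will prove that, for every $k\in\cA\cup\{\infty\}$,
\begin{equation} \label{eq:piece}
\expect{\Phi(Z(\bU));\,K_1(\bU)=k}\le\expect{\Phi(Y(\bU));\,K_j(\bU)=k},
\end{equation}
where the semicolon restricts the expectation to the stated event. Summing over $k$ then gives~\eqref{eq:goal}.

\emph{Step 3: An ACK.} Let $k\in\cA$. On $\{K_j(\bU)=k\}$ we have $b_t=e_k+1$, and the list is unchanged. So $Y(\bU)$ has no failure in slots $t,\ldots,e_k$, and then follows round robin from user $1$ in slot $e_k+1$.

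On $\{K_1(\bU)=k\}$, user $1$ is $\sON$ throughout slots $b,\ldots,e_k$. So $Z(\bU)$ also has no failure in slots $t,\ldots,e_k$, and then follows round robin from user $1$ in slot $e_k+1$.

On their respective events, the two vectors are thus given by one and the same function of the sets $U_i$ with $e_i>e_k$. These sets have indices $i>k$, while both events depend only on sets with indices at most $k$. The function is therefore independent of each event. The events have equal probability, so~\eqref{eq:piece} holds with equality.

\emph{Step 4: A NACK.} On $\{K_j(\bU)=\infty\}$, the vector $Y(\bU)$ has a failure in slot $t$, and user $j$ moves to the end of the list. Round robin then starts in slot $\max\{b,t+1\}$ with the list
\begin{equation} \label{eq:list1}
(1,\ldots,j-1,j+1,\ldots,N,j).
\end{equation}
We compare this with a round robin that starts in slot $b$ with the list
\begin{equation} \label{eq:list2}
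(j,1,\ldots,j-1,j+1,\ldots,N)
\end{equation}
and has no failure in slots $t,\ldots,b-1$. User $n$ occupies place $\sigma(n)$ in~\eqref{eq:list2}. The failure vector of the second procedure is therefore $Z(\sigma\bU)$, where $\sigma\bU\triangleq(\sigma(U_k))_k$. We claim that, coordinatewise,
\begin{equation} \label{eq:chain}
Z(\widetilde\bU)\le Z(\sigma\bU)\le Y(\bU)\quad\text{on }\{K_j(\bU)=\infty\}.
\end{equation}

Consider the second inequality. If $b=t$, the round robin with list~\eqref{eq:list2} serves user $j$ in slot $t$, fails, and continues with list~\eqref{eq:list1}. The two vectors are equal. If $b>t$, both round robins start in slot $b$ and use the same cyclic order. In the coordinates of~\eqref{eq:list2}, their pointers start at $p(b)=1$ and $p'(b)=2$. Lemma~\ref{lem:path}(a) gives
\[
p(\tau+1)-1\le 1+\big(p'(\tau+1)-2\big),\qquad\tau\ge b .
\]
The left side counts the failures of $Z(\sigma\bU)$ in slots $t,\ldots,\tau$. The right side counts those of $Y(\bU)$, including the one in slot $t$. For $\tau<b$ the inequality is immediate.

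For the first inequality, note that $\widetilde\bU$ and $\sigma\bU$ differ only on $\cB$. These windows begin before slot $b$. By~\eqref{eq:B}, $\sigma$ increases every element of their sets by one, so $\min\widetilde U_k\le\min\sigma(U_k)$ for $k\in\cB$. Lemma~\ref{lem:path}(b) now applies, and~\eqref{eq:chain} is proved.

Finally,
\begin{align*}
&\expect{\Phi(Z(\bU));\,K_1(\bU)=\infty}\\
&\qquad\stackrel{(a)}{=}\mathbb{E}\big[\Phi(Z(\widetilde\bU));\,K_1(\widetilde\bU)=\infty\big]\\
&\qquad\stackrel{(b)}{\le}\expect{\Phi(Y(\bU));\,K_j(\bU)=\infty},
\end{align*}
where (a) holds because $\widetilde\bU$ and $\bU$ have the same law, and (b) uses~\eqref{eq:K}, \eqref{eq:chain} and the monotonicity of $\Phi$. This is~\eqref{eq:piece} for $k=\infty$, which completes the proof.
\end{IEEEproof}

\section{Network Utility Maximization} \label{sec:num}

\subsection{Sum capacity and symmetric utilities}

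From now on the vector of channel states is assumed to be a stationary process. Let $F(T)\triangleq\expect{F^{\RR}_T}$. A utility is \emph{symmetric} if permuting its arguments does not change it.

\begin{thm} \label{thm:num}
In every stationary window model, the limit
\[
c_N\triangleq1-\lim_{T\to\infty}F(T)/T
\]
exists. Over any $T$ slots, every policy delivers at most $c_NT$ packets in expectation, and $\RR$ delivers at least $c_NT-(N-1)$. For every symmetric, concave, continuous and nondecreasing $g$,
\begin{equation} \label{eq:sym}
\max_{\boy\in\Lambda}g(\boy)=g\Big(\frac{c_N}{N},\ldots,\frac{c_N}{N}\Big).
\end{equation}
The maximum is attained by round robin started at a uniformly random user.
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:num}]
Compare $\RR$ with the policy that restarts round robin at user $1$ in slot $T+1$. Theorem~\ref{thm:main} and stationarity give
\[
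F(T+T')\le F(T)+F(T').
\]
By Lemma~\ref{lem:path}(a), a round robin that begins slot $T+1$ at any user has at most $N-1$ fewer later failures than one that begins at user $1$. Hence
\[
F(T+T')\ge F(T)+F(T')-(N-1).
\]
So $F$ is subadditive and $F-(N-1)$ is superadditive. By Fekete's lemma the limit exists, and
\begin{equation} \label{eq:fekete}
(1-c_N)T\le F(T)\le(1-c_N)T+N-1 .
\end{equation}
Together with Theorem~\ref{thm:main}, this proves the two delivery bounds.

It follows that $\sum_n\oy_n\le c_N$ on $\Lambda$. Averaging $\boy$ over all permutations of its entries does not decrease a symmetric concave $g$. Since $g$ is nondecreasing, $g(\boy)$ is at most the right side of~\eqref{eq:sym}. The joint law of the channels is invariant under permutations of the users. Round robin with a uniformly random start therefore gives all users the same expected service in each slot, and each has throughput $c_N/N$.
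\end{IEEEproof}

The bound~\eqref{eq:fekete} also shows how to evaluate $c_N$. The expected throughput of round robin over $T$ slots is within $(N-1)/T$ of the sum capacity.

\subsection{Other utilities}

In the rest of the paper the channels are independent copies of a log-convex renewal channel, and $c_K$ denotes the sum capacity of $K$ such channels. For a nonempty set $S$ of users, let $\bm{1}_S$ be its indicator vector. Let $\Lambda_{\RR}$ consist of the nonnegative vectors that lie entrywise below a convex combination of the $2^N-1$ points
\begin{equation} \label{eq:vertices}
\frac{c_{|S|}}{|S|}\,\bm{1}_S .
\end{equation}

\begin{thm} \label{thm:region}
The capacity region satisfies
\begin{equation} \label{eq:region}
\Lambda_{\RR}\subseteq\Lambda\subseteq\Big\{\boy\ge\bm{0}:\sum_{n\in S}\oy_n\le c_{|S|}\text{ for all }S\ne\emptyset\Big\},
\end{equation}
and each point~\eqref{eq:vertices} meets the constraint for $S$ with equality. Let $1\le K\le N$, and suppose that an optimal solution $\boy^*$ of~\eqref{eq:obj}-\eqref{eq:con} gives no user more than a fraction $1/K$ of its total throughput. Then
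\[
\max_{\boy\in\Lambda_{\RR}}g(\boy)\ge\frac{c_K}{c_N}\,g(\boy^*).
\]
\end{thm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:region}]
By Theorem~\ref{thm:num}, round robin on $S$ with a random start attains~\eqref{eq:vertices}. Choosing $S$ at random and discarding packets attains all of $\Lambda_{\RR}$.

For the outer bound, view any policy as a policy for the users in $S$. The slots it gives to other users are idle slots. The other channels are independent of those in $S$, so they act as private randomness. Theorem~\ref{thm:num} for $|S|$ users gives the constraint for $S$.

For the last claim, put $\bm{z}\triangleq(K/c_N)\boy^*$. Then $\sum_nz_n\le K$ and $0\le z_n\le1$. The polytope defined by these inequalities has vertices with entries in $\{0,1\}$. Hence $\bm{z}$ lies below a convex combination of vectors $\bm{1}_S$ with $|S|=K$, and $(c_K/c_N)\boy^*\in\Lambda_{\RR}$. We have $c_K\le c_N$, since a policy may ignore users. Concavity and $g(\bm{0})\ge0$ now give the bound.
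\end{IEEEproof}

\subsection{A two-user example}

For two users the sum capacity has a closed form. Let $\bar f_k$ be the probability that the gap between consecutive $\sOFF$ slots exceeds $k$, so that $\bar f_0=1$. Then
\begin{equation} \label{eq:c2}
c_2=1-\poff^2\sum_{k\ge0}\bar f_k\,(\bar f_k+\bar f_{k+1}).
\end{equation}

To derive this, let $t-k$ be the last slot before $t$ in which some channel is $\sOFF$. Suppose first that only one channel is $\sOFF$ in that slot. Round robin then serves the other user in slots $t-k+1,\ldots,t$. By stationarity, $k$ $\sON$ slots followed by an $\sOFF$ slot have the same probability as the reverse pattern, namely $\poff\bar f_k$. This case contributes $2\poff^2\bar f_{k-1}\bar f_k$ to the probability of a failure in slot $t$.

If both channels are $\sOFF$ in slot $t-k$, both start afresh. This case contributes $\poff^2\bar f_{k-1}(\bar f_{k-1}-\bar f_k)$. Summing over $k\ge1$ and letting $t\to\infty$ gives~\eqref{eq:c2}.

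For the Markov example of~\cite{LN}, with $\sP_{01}=\sP_{10}=0.2$, formula~\eqref{eq:c2} gives $c_2=0.65$. The same formula is the exact sum capacity for every channel of Section~\ref{sec:examples}.

\section{Performance Analysis} \label{sec:perf}

We now ask how much is gained from many users when the only feedback is ACK/NACK. Define the normalized autocovariance and its sum by
\[
\kappa_k\triangleq\frac{u_k}{\poff}-1\ge0,\qquad \Psi\triangleq1+\sum_{k\ge0}\kappa_k .
\]
The channel is \emph{long-range dependent} if $\Psi=\infty$.

\begin{thm} \label{thm:scale}
For independent copies of a log-convex renewal channel,
\begin{equation} \label{eq:limit}
\lim_{N\to\infty}c_N=1-1/\Psi .
\end{equation}
Thus $c_N\to1$ if and only if the channel is long-range dependent. Suppose further that, for some $\gamma\in(0,1)$, the sequence $(k^{\gamma}\kappa_k)_{k\ge1}$ lies between two positive constants. Then there are positive constants $C_1,C_2$, depending only on the channel, such that
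\begin{equation} \label{eq:rate}
C_1N^{1-1/\gamma}\le1-c_N\le C_2N^{1-1/\gamma},\qquad N\ge1 .
\end{equation}
\end{thm}

The sequence $u_k=\poff+(1-\poff)(1+k)^{-\gamma}$ is an example to which~\eqref{eq:rate} applies. For a two-state Markov channel $\Psi$ is finite, so a fixed fraction of the slots is lost however many users there are.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:scale}]
Let $V\ge1$ be the first $\sOFF$ slot of a single channel. Splitting the event $\{s(k)=\sOFF\}$ according to $V$ gives
$\poff=\sum_{i=1}^k\prob{V=i}u_{k-i}$, or equivalently
\[
\prob{V>k}=\sum_{i=1}^{k}\prob{V=i}\,\kappa_{k-i},\qquad k\ge1 .
\]
Since $\kappa_k\to0$, $V$ is finite almost surely. Summing over $k$ yields
\begin{equation} \label{eq:V}
\expect{V}=\Psi,\qquad\expect{\min\{V,L\}}\le1+\sum_{k<L}\kappa_k .
\end{equation}
When $\RR$ visits a user for the first time, that channel is stationary and independent of everything observed so far. Hence the durations $V_1,\ldots,V_N$ of the first $N$ visits, each including its final NACK, are independent copies of $V$.

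\emph{A lower bound on the failure rate.} Divide time into blocks of $L$ slots. Call a block \emph{good} if a round robin started at user $1$ at the beginning of the block has at least $N$ failures in it. Suppose the pointer of $\RR$ is at least $mN+1$ at the start of a good block. By Lemma~\ref{lem:path}(a), it is at least $(m+1)N+1$ after the block. So the number of failures of $\RR$ is at least $N$ times the number of completed good blocks, and
\begin{equation} \label{eq:lower}
1-c_N\ge\frac NL\,\prob{V_1+\cdots+V_N\le L}.
\end{equation}

\emph{The limit.} If $\Psi<\infty$, take $L=\lceil N(\Psi+\delta)\rceil$ in~\eqref{eq:lower}, with $\delta>0$. The law of large numbers gives $\liminf_N(1-c_N)\ge1/(\Psi+\delta)$, and we let $\delta\to0$. If $\Psi=\infty$, the bound $\liminf_N(1-c_N)\ge 1/\Psi=0$ is trivial.

In the other direction, \eqref{eq:fekete} gives $1-c_N\le F(T)/T$. For $N\ge T$, no user is visited twice within $T$ slots. Then $F(T)$ is the expected number of renewals by time $T$ in a renewal process with gaps distributed as $V$. By the elementary renewal theorem, this number divided by $T$ tends to $1/\Psi$. This proves~\eqref{eq:limit}.

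\emph{The lower bound in~\eqref{eq:rate}.} By~\eqref{eq:V}, there is a constant $C$ such that $\expect{\min\{V,L\}}\le CL^{1-\gamma}$ for all $L\ge1$. Take $L=\lceil(2CN)^{1/\gamma}\rceil$. Markov's inequality gives
\begin{align*}
\Pr\Big[\sum_iV_i>L\Big]&\le\Pr\Big[\sum_i\min\{V_i,L\}\ge L\Big]\\
&\le NCL^{-\gamma}\le\tfrac12 .
\end{align*}
So~\eqref{eq:lower} yields $1-c_N\ge N/(2L)$, which has the required order.

\emph{The upper bound in~\eqref{eq:rate}.} Call an interval \emph{covered} if some user is $\sON$ throughout it. Round robin cannot pass that user, so it fails at most $N-1$ times in a covered interval. Use the windows of Lemma~\ref{lem:rep}. An interval of $k+1$ slots is covered whenever a window that contains it has a nonempty set. By~\eqref{eq:nud}, the probability that it is not covered is at most
\begin{equation} \label{eq:uncovered}
\textstyle\exp\big(-N\sum_{d\ge k}\nu_d\big)=(1+\kappa_k)^{-N}.
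\end{equation}

Let $T=2^J$. Partition $\{1,\ldots,T\}$ into its maximal covered dyadic intervals and the remaining slots, in which all users are $\sOFF$. There are $T/2^i$ dyadic intervals of length $2^i$. For $i<J$, such an interval can be maximal only if its parent, of length $2^{i+1}$, is not covered. Using~\eqref{eq:uncovered},
\[
\frac{F(T)}T\le\poff^N+\frac NT+N\sum_{i\ge0}2^{-i}\big(1+\kappa_{2^{i+1}-1}\big)^{-N}.
\]
The hypothesis gives a constant $\alpha>0$ with $\log(1+\kappa_{2^{i+1}-1})\ge\alpha2^{-i\gamma}$ for all $i\ge0$. Put $x_i\triangleq N^{1/\gamma}2^{-i}$ and let $J\to\infty$. Then
\[
1-c_N\le\poff^N+N^{1-1/\gamma}\sum_{i\ge0}x_ie^{-\alpha x_i^{\gamma}} .
\]
The $x_i$ form a geometric sequence with ratio $1/2$. The terms with $x_i\le1$ sum to at most $2$. The terms with $x_i>1$ sum to at most $\sum_{m\ge0}2^{m+1}e^{-\alpha2^{m\gamma}}$, which is finite and does not depend on $N$. Since $\poff^N$ decays exponentially, the upper bound follows.
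\end{IEEEproof}

\section{Conclusions}

The optimality of round robin over unmeasured channels does not depend on the Markov property, on stationarity, or on independence between users. It holds whenever the $\sON$ periods are unions of windows that are assigned independently and symmetrically. In such a network, knowing the channel statistics cannot improve the total throughput, and neither can knowing when the windows occur. For stationary channels this identifies the sum capacity and solves the utility maximization problem of~\cite{LN} exactly for all symmetric utilities. The proof reveals the shortest-lived explanation of each success, which turns an infinite-dimensional information state into an ordered list of users.

The exact capacity region in asymmetric directions is not determined here. The case of several simultaneous transmissions also needs a further idea, because Lemma~\ref{lem:path}(b) relies on there being a single pointer.

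\end{document}
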